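\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{A Simple Combinatorial Algorithm for\\ General Linear Arrow-Debreu Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhury and Mehlhorn showed that an exact equilibrium of a linear Arrow-Debreu market with $n$ agents, $m$ goods, and integral utilities and endowments bounded by $U$ and $W$ can be found combinatorially with $O((n+m)^6\log(nmUW))$ arithmetic operations and in time $O((n+m)^7\log^3(nmUW))$. We give a short, self-contained proof of this theorem by a different algorithm. It keeps one number per agent and per good, and reads the flow of money off these numbers by a formula. An iteration sorts the surpluses and multiplies the numbers above a gap by a common factor. There is only one kind of iteration, and one potential function bounds their number. No maximum flows, balanced flows or perturbations are needed.
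\end{abstract}

\section{Introduction}

A linear Arrow-Debreu market consists of agents $B=\{b_1,\dots,b_n\}$ and divisible goods $G=\{g_1,\dots,g_m\}$. Agent $b_i$ brings $w_{ij}\in\{0,\dots,W\}$ units of $g_j$ and values a unit of $g_j$ at $u_{ij}\in\{0,\dots,U\}$. We say that $b_i$ \emph{owns} $g_j$ if $w_{ij}>0$ and \emph{likes} $g_j$ if $u_{ij}>0$. Prices $p_j>0$ and payments $f_{ij}\ge0$ form an \emph{equilibrium} if
\begin{enumerate}
\item[a)] $\sum_i f_{ij}=\sum_i w_{ij}p_j$ for all $j$, \hfill (every good sells out)
\item[b)] $\sum_j f_{ij}=\sum_j w_{ij}p_j$ for all $i$, \hfill (spending equals income)
\item[c)] $u_{ij}/p_j=\max_\ell u_{i\ell}/p_\ell$ whenever $f_{ij}>0$. \hfill (only best buys are made)
\end{enumerate}

Our assumptions are those of Chaudhury and Mehlhorn~\cite{CM}. Each agent likes some good, and each good is liked by some agent. The market is \emph{irreducible}: whenever $\emptyset\ne B'\subsetneq B$, some agent in $B'$ likes a good that has an owner outside $B'$. Without loss of generality every good has an owner.\footnote{Goods without an owner can be deleted and, at the end, priced so high that nobody wants them. Every agent still likes a good after the deletion. For $n\ge2$ this is irreducibility applied to $B'=\{b_i\}$. For $n=1$ the agent likes all goods, and we exclude the market in which nothing is owned.} Throughout, $N=n+m$ and $L=\log(2NUW)$; note that $2N\le 4nm$. An \emph{arithmetic operation} is an addition, subtraction, multiplication, division with remainder, or comparison of integers.

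The first polynomial-time algorithms for the problem use the ellipsoid method~\cite{Jain} and interior points~\cite{Ye}. Building on the balanced flows of Devanur et al.~\cite{DPSV}, Duan and Mehlhorn~\cite{DM} found a combinatorial algorithm, which Duan, Garg and Mehlhorn~\cite{DGM} made faster. Both treat the case where every agent is the sole owner of one good. Chaudhury and Mehlhorn~\cite{CM} obtained $O(N^6L)$ operations and time $O(N^7L^3)$ for arbitrary endowments. Their proof distinguishes five types of agents, six candidates for the step length, and light, heavy and balancing iterations. It also needs an upper bound on the prices and a perturbation of the utilities, and it refers to earlier work for the final rounding and for the control of bit lengths. Garg and V\'egh~\cite{GV} later gave a strongly polynomial algorithm, with a variant of~\cite{DM} as one of its subroutines.

The work closest to ours in method is by Bei, Garg and Hoefer~\cite{BGH}. They approximate equilibria of markets with continuous gross-substitutes demand by raising the prices above a gap in the sorted surpluses. Linear demand is discontinuous, and for it they return to balanced flows.

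\paragraph*{Our Contribution:} We reprove the algorithmic theorem of~\cite{CM} with the same bounds (Theorem~\ref{main}), including the rounding and the bit lengths. Two ideas make the proof short. First, we replace condition~c) by a steep but continuous spending rule. The surpluses become explicit monotone functions of $N$ variables, so no flow has to be computed. Second, we fix the step length by a single equation, whose two terms are the two ways in which the potential can drop. This removes the classification of agents and iterations. The only results we import are linear-time selection, fraction-free Gaussian elimination and fast integer arithmetic. The lower bounds in~\cite{CM} concern two particular earlier algorithms and are not our subject.

Several ingredients are borrowed. The variables $\beta_i$ below appear in the convex program of Devanur, Garg and V\'egh~\cite{DGV}, and the spending rule is an instance of the classical penalty method. Scaling the coordinates on one side of a gap is the method of~\cite{LSW,DM,BGH}, and inequalities~\eqref{signs} are from~\cite{BGH}. Dadush and Ramachandran~\cite{DR} measure such a step, for matrix and frame scaling, by the total amount it transfers. That a small set of high-surplus agents has nearly equal surpluses is exploited in~\cite{DGM,CM}. Our potential is a Euclidean version of the one in~\cite{GV}. Moving to a vertex is the usual way to round in linear programming.

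\section{Computing an equilibrium of the general linear market}

\subsection{The Algorithm}

Let $K=(2NUW)^{5N}$, so that $\log K=O(NL)$. We call an integer \emph{short} if it has $O(\log K)$ bits, and we write $a^+=\max(a,0)$. The procedure is displayed as Algorithm~\ref{alg}; its terms are explained in the following paragraphs.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Set $y_v\gets K^4$ for all $v\in V$.
\While{$M:=\max_v r_v(y)>K^3$}
  \State Set $\delta\gets M/(24N)$ and determine the set $S$ of high-surplus vertices.
  \State Find the factor $x>1$ at which the total loss of $S$ is $\delta$.
  \State Let $z$ be the multiple of $y^x$ with largest entry $K^4$. Set $y_v\gets\lceil z_v\rceil$ for all $v\in V$.
\EndWhile
\State Extract an equilibrium from $y$ (Section~\ref{extraction}).
\end{algorithmic}
\caption{Equilibrium of a general linear Arrow-Debreu market}\label{alg}
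\end{algorithm}

\paragraph*{Spending and Surpluses:} Let $V=B\cup G$. The state is a vector $y=(\beta,p)$ indexed by $V$. Here $p_j$ is the price of $g_j$, and $\beta_i$ is what $b_i$ is willing to pay for one unit of utility. Agent $b_i$ spends
\[ f_{ij}(y)=K\,(u_{ij}\beta_i-p_j)^+ \]
on $g_j$. Since $K$ is huge, moderate spending forces $u_{ij}\beta_i\le p_j$ up to a tiny error, with near equality wherever money is spent. This approximates condition~c). The \emph{surplus} of a vertex is the money it receives minus the money it pays:
\[ r_{b_i}(y)=\sum_j\bigl(w_{ij}p_j-f_{ij}(y)\bigr),\qquad
   r_{g_j}(y)=\sum_i\bigl(f_{ij}(y)-w_{ij}p_j\bigr). \]
Surpluses may be negative.

\begin{observation}\label{basic}
For nonnegative vectors $y,y'$ and $\lambda\ge0$:
\begin{enumerate}
\item[(i)] $\sum_v r_v(y)=0$ and $r(\lambda y)=\lambda r(y)$.
\item[(ii)] If $y\le y'$ and $y_v=y'_v$, then $r_v(y)\le r_v(y')$.
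\item[(iii)] If $\norm{y-y'}_\infty\le1$, then $\norm{r(y)-r(y')}_1\le K^2$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) is immediate. For (ii), an agent's surplus is nondecreasing in all prices and independent of the other agents' variables. A good's surplus is nondecreasing in all $\beta_i$ and independent of the other prices. In (iii), the norm is at most $2nm\,(K(U+1)+W)\le K^2$.
\end{proof}

\paragraph*{High-Surplus Vertices $S$:} Let $y>0$, write $r_v=r_v(y)$, and suppose $M=\max_v r_v>0$. Put $\delta=M/(24N)$ and number the vertices so that $r_{v_1}\ge\dots\ge r_{v_N}$. Let $k\ge1$ be the least index with $r_{v_{k+1}}<M-3k\delta$. It exists because $r_{v_N}<0<M-3N\delta$. Let $S=\{v_1,\dots,v_k\}$. By the minimality of $k$,
\begin{equation}\label{gap}
M-3(k-1)\delta\le r_v\le M\quad(v\in S),\qquad r_v<M-3k\delta\quad(v\notin S).
\end{equation}
Moreover $M-3k\delta\ge M/2$. The total surplus $\sigma=\sum_{v\in S}r_v$ satisfies $M\le\sigma\le kM$.

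\paragraph*{The Factor $x$:} For $x\ge1$, obtain $y^x$ from $y$ by multiplying the entries in $S$ by $x$. We have $y\le y^x\le xy$. The first inequality is tight outside $S$ and the second is tight on $S$. Observation~\ref{basic} therefore gives
\begin{equation}\label{signs}
r_v(y^x)\le x\,r_v\quad(v\in S),\qquad r_v(y^x)\ge r_v\quad(v\notin S).
\end{equation}
Call $xr_v-r_v(y^x)\ge 0$ the \emph{loss} of $v\in S$, and $r_v(y^x)-r_v\ge0$ the \emph{gain} of $v\notin S$. Let $\tau(x)$ be the total gain. As surpluses sum to zero, the total loss is $(x-1)\sigma+\tau(x)$. We choose $x$ so that
\begin{equation}\label{step}
(x-1)\,\sigma+\tau(x)=\delta .
\end{equation}
The function $\tau$ is continuous, vanishes at $1$, and is nondecreasing by Observation~\ref{basic}(ii). Hence the left side is strictly increasing and unbounded, and there is a unique solution $x>1$.

\begin{lemma}\label{cost}
An iteration takes $O(N^2)$ arithmetic operations on short integers.
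\end{lemma}
\begin{proof}
The entries of $y$ are always integers in $[1,K^4]$. Computing and sorting the surpluses takes $O(N^2)$ operations. After multiplication by $24N$, equation~\eqref{step} says that an affine function of $x$ plus $O(nm)$ terms $\pm(a+bx)^+$ vanishes. All coefficients are short integers.

We solve it by median search, as in~\cite{Brucker}. Keep an interval containing the solution, initially $[1,\infty)$, and merge all terms that are affine on this interval into the affine part. If $q>0$ terms remain, evaluate the function at the median of their breakpoints $-a/b$. This takes $O(q)$ operations, since the median of $q$ numbers can be found with $O(q)$ comparisons~\cite{BFPRT}. By monotonicity, the sign tells us on which side of the median the solution lies. On that side at least half of the remaining terms are affine. After $O(nm)$ operations in total a linear equation is left, and it gives $x$ as a quotient of short integers. Line~5 takes $O(N)$ further operations.
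\end{proof}

\subsection{Analysis of the Algorithm}

A step moves surplus from high vertices to low ones, but it also inflates the surpluses in $S$. To account for both effects, we measure the positive surpluses against the geometric mean of $y$:
\[ \Phi(y)=\sum_{v}\bigl(r_v(y)^+\bigr)^2,\qquad
   \Psi(y)=\frac{\Phi(y)}{\bigl(\prod_v y_v\bigr)^{2/N}} . \]
The potential $\Psi$ does not change when $y$ is multiplied by a positive scalar.

\subsubsection{The Decrease of the Potential}

\begin{lemma}\label{progress}
If $x$ satisfies~\eqref{step}, then $\ln\Psi(y^x)\le\ln\Psi(y)-1/(288N^3)$.
\end{lemma}
\begin{proof}
Write $t=x-1$, $\tau=\tau(x)$ and $r'_v=r_v(y^x)$, so that $t\sigma+\tau=\delta$. Every loss and every gain lies in $[0,\delta]$, and so does $tr_v$ for $v\in S$. Thus no surplus changes by more than $\delta$. With $\theta=M-(3k-2)\delta$, we get from~\eqref{gap} that
\begin{equation}\label{after}
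0\le (r'_v)^+-\theta\le3k\delta\quad(v\in S),\qquad (r'_v)^+-\theta\le-\delta\quad(v\notin S).
\end{equation}
The function $a\mapsto(a^+)^2$ is convex with derivative $2a^+$, and $\sum_v(r'_v-r_v)=0$. Therefore
\[
\Phi(y^x)-\Phi(y)\le2\sum_v (r'_v)^+(r'_v-r_v)
=2\sum_v\bigl((r'_v)^+-\theta\bigr)(r'_v-r_v)
\le 6k\delta\,t\sigma-2\delta\tau .
\]
The last step uses~\eqref{after} and~\eqref{signs}: on $S$ we have $r'_v-r_v\le tr_v$, and outside $S$ these differences are nonnegative with sum $\tau$. All surpluses in $S$ are at least $M/2$, so $\sigma M/2\le\Phi(y)\le NM^2$. Hence
\[
\ln\frac{\Phi(y^x)}{\Phi(y)}\le\frac{\Phi(y^x)-\Phi(y)}{\Phi(y)}
\le\frac{12k\delta t}{M}-\frac{2\delta\tau}{NM^2}
=\frac{kt}{2N}-\frac{2\delta\tau}{NM^2}.
\]
The logarithm of the denominator of $\Psi$ grows by $(2k/N)\ln(1+t)$. This is at least $kt/N$, because $t\le\delta/\sigma\le1$. Using $k\ge\sigma/M$ and $\delta\le M/4$, we conclude
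\[
\ln\frac{\Psi(y^x)}{\Psi(y)}\le-\frac{kt}{2N}-\frac{2\delta\tau}{NM^2}
\le-\frac{2\delta\,(t\sigma+\tau)}{NM^2}
=-\frac{2\delta^2}{NM^2}=-\frac1{288N^3}.\qedhere
\]
\end{proof}

\subsubsection{Bounding the Number of Iterations}

\begin{theorem}\label{iterations}
Algorithm~\ref{alg} performs at most $1+1800N^3\ln K=O(N^4L)$ iterations.
\end{theorem}
\begin{proof}
Observation~\ref{basic}(iii), applied to the all-ones vector and the zero vector, shows that initially $\Psi\le K^4$. Whenever an iteration starts, $\Phi>K^6$ and all $y_v\le K^4$, so $\Psi>K^{-2}$.

Consider an iteration other than the last. It turns $y$ into $y'=\lceil z\rceil$, where $\Psi(z)=\Psi(y^x)$. Rounding up does not decrease the denominator of $\Psi$. By Observation~\ref{basic}(iii), it changes $\sqrt\Phi$ by at most $K^2$. Since $\sqrt{\Phi(y')}>K^3$, we get $\Phi(z)\ge(1-1/K)^2\,\Phi(y')$. Lemma~\ref{progress} and $K\ge(2N)^{10}\ge2^{17}N^3$ now give
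\[ \ln\Psi(y')\le\ln\Psi(y)-\frac1{288N^3}+\frac4K\le\ln\Psi(y)-\frac1{300N^3}. \]
This can happen at most $300N^3\ln(K^6)$ times.
\end{proof}

\subsubsection{Extraction of an Exact Equilibrium}\label{extraction}

Divide the final vector by $K^4$ and call the result $\bar y=(\bar\beta,\bar p)$. Its largest entry, say at the vertex $v^*$, is $1$. All its surpluses are at most $1/K$, and hence at most $N/K$ in absolute value. So no agent spends more than $mW+N/K\le NW$, and the spending rule gives
\[ u_{ij}\bar\beta_i-\bar p_j\le\bar\eta:=NW/K\qquad\text{for all } i,j. \]

We first thin out the payments $f(\bar y)$, viewed as weights on the edges between $B$ and $G$. While their support contains a cycle, alternately raise and lower the payments along it by the same amount until one of them is zero. The total at each vertex is preserved. After at most $nm$ rounds, and $O(N^4)$ operations, we have payments $\bar f\ge0$ whose support $F$ is a forest. Every $(i,j)\in F$ has $u_{ij}\bar\beta_i>\bar p_j$.

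Let $P$ be the following polyhedron. Its variables are $y=(\beta,p)$, the $f_{ij}$ with $(i,j)\in F$, and $\eta$. We read $f_{ij}$ as $0$ for $(i,j)\notin F$.
\begin{align*}
\Bigl|\sum_i f_{ij}-\sum_i w_{ij}p_j\Bigr|&\le\eta\quad\text{for all }j, &
u_{ij}\beta_i-p_j&\le\eta\quad\text{for all }i,j,\\
\Bigl|\sum_j f_{ij}-\sum_j w_{ij}p_j\Bigr|&\le\eta\quad\text{for all }i, &
u_{ij}\beta_i-p_j&\ge0\quad\text{for }(i,j)\in F,\\
y,\ f,\ \eta&\ge0, & y_{v^*}&\ge1 .
\end{align*}
It has $d\le2N$ variables and $O(N^2)$ constraints, with integer coefficients of absolute value at most $NUW$. It contains $(\bar y,\bar f,\bar\eta)$.

\begin{lemma}\label{vertex}
A point of $P$ with $\eta=0$ can be found with $O(N^6)$ arithmetic operations on short integers.
\end{lemma}
\begin{proof}
Start at $(\bar y,\bar f,\bar\eta)$ and keep a list of linearly independent tight constraints, initially empty. While the list has fewer than $d$ members, take an integer vector $h\ne0$ orthogonal to their coefficient vectors. Choose its sign so that $h$ has a negative entry and its $\eta$-entry is at most $0$. Move in direction $h$ as far as $P$ allows, possibly by zero. As $P$ lies in the nonnegative orthant, the move is stopped by some constraint $a^{\mathsf T}\xi\le b$ with $a^{\mathsf T}h>0$. This constraint is independent of the list, and we append it.

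After $d$ rounds we are at a vertex of $P$ with $\eta\le\bar\eta$. By Cramer's rule, $\eta$ is an integer multiple of $1/D$ for some positive integer $D\le d!\,(NUW)^d\le(2NUW)^{4N}$. Since $\bar\eta=NW/K<(2NUW)^{-4N}$, it follows that $\eta=0$.

Fraction-free Gaussian elimination~\cite{Edmonds} handles an integer matrix with at most $d$ rows and columns in $O(d^3)$ operations, and every entry it produces is a minor of that matrix. So it yields an $h$ with short entries, using only short integers. Finding the stopping constraint takes $O(N^3)$ additions, subtractions, multiplications and comparisons. Store the current point over a common denominator, initially $K^4$. A round multiplies this denominator by $a^{\mathsf T}h$ and lengthens all numbers by $O(\log K)$ bits. In total we thus perform $O(N^4)$ operations on integers of $O(N\log K)$ bits. By the school method, each costs $O(N^2)$ operations on short integers. Solving the $d$ listed equations finally expresses the vertex by quotients of short integers.
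\end{proof}

\begin{lemma}\label{exact}
If $(\beta,p,f,0)\in P$, then $(p,f)$ is an equilibrium.
\end{lemma}
\begin{proof}
Conditions a) and b) hold, and $u_{ij}\beta_i\le p_j$ for all $i,j$, with equality if $f_{ij}>0$. Every agent likes a good, so every $\beta_i$ is at most some price. Thus $y\ne0$ implies $p\ne0$, and the set $B'$ of agents with positive income is nonempty.

Let $b_i\in B'$. By b), $f_{ij}>0$ for some $j$. By a), $p_j>0$, and so $u_{ij}\beta_i=p_j$ gives $\beta_i>0$. Consequently every good that $b_i$ likes has a positive price, and all its owners lie in $B'$. Irreducibility forces $B'=B$. Hence $\beta>0$, and $p>0$ because every good is liked. Finally $u_{ij}/p_j\le1/\beta_i$ for all $i,j$, with equality if $f_{ij}>0$. This is~c).
\end{proof}

\subsection{Summary}

\begin{theorem}\label{main}
Algorithm~\ref{alg} computes an exact equilibrium of a general linear Arrow-Debreu market with $O((n+m)^6\log(nmUW))$ arithmetic operations on integers of $O((n+m)\log(nmUW))$ bits. Its running time is $O((n+m)^7\log^3(nmUW))$.
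\end{theorem}
\begin{proof}
By Theorem~\ref{iterations} and Lemma~\ref{cost}, the loop takes $O(N^4L)\cdot O(N^2)$ operations on short integers. The extraction adds $O(N^6)$ such operations and returns an equilibrium, by Lemmas~\ref{vertex} and~\ref{exact}. Short integers have $O(NL)$ bits, and an arithmetic operation on $b$-bit integers takes $O(b\log b)$ bit operations~\cite{HvdH}. Since $\log(NL)=O(L)$, the total time is $O(N^7L^2\log(NL))\subseteq O(N^7L^3)$.
\end{proof}

\end{document}
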